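\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\EE{\mathrm{E}}
\def\e{\mathrm{e}}
\def\d{\mathrm{d}}
\def\ep{\varepsilon}
\def\PP{\mathcal{P}}
\def\la{\langle}
\def\ra{\rangle}
\begin{document}
\title{Large deviations and minority survival for two-type annihilating random walks on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the rate at which the minority species disappears in the reaction $A+B\to\emptyset$ on $\Z$, started from unequal Poisson densities. We prove that $-t^{-1/2}\log\rho_A(t)$ converges and identify the limit through a variational problem. It follows that, in dimension one, the conjectured reduction to a trapping problem fails for every pair of densities. We also find the asymptotics of the limit for very unequal and for nearly equal densities.
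\end{abstract}

\section{Introduction}

Two-type annihilating random walks are a basic model of a diffusion-limited reaction. Particles of types $A$ and $B$ move independently, and two particles of opposite types vanish when they meet. The model describes recombination in chemical physics (Ovchinnikov and Zeldovich (1978)) and monopole annihilation in cosmology (Toussaint and Wilczek (1983)). In low dimensions its kinetics are governed by fluctuations rather than by the rate equations.

Suppose that the initial densities satisfy $r_A<r_B$. Bramson and Lebowitz (1988), (1991) proved that on $\Z$ the density $\rho_A(t)$ of the minority lies between $\e^{-C\phi\sqrt t}$ and $\e^{-c\phi\sqrt t}$ for large $t$, where $\phi=(r_B-r_A)^2/r_B$ and $0<c<C$. To our knowledge, it has remained open whether $t^{-1/2}\log\rho_A(t)$ has a limit. The constant is known for the simpler problem of one walker among indestructible mobile traps; see Bray and Blythe (2002) and Drewitz, G\"artner, Ram\'irez and Sun (2012). In their Section 1.3.3 the latter authors conjectured that $\rho_A(t)$ decays like the survival probability among traps of density $r_B-r_A$. On $\Z$ this would give the constant $\sqrt{8/\pi}\,(r_B-r_A)$. The form of $\phi$ already excludes this value for nearly equal densities, but it does not decide the other cases or say what the right value is.

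We prove that the limit exists and give a variational formula for it. We use a Poisson cluster representation as in Bordenave and Torrisi (2007), and our truncation step resembles theirs: estimate exponential moments through the exponential formula, first with the immigrants confined to a window, and then show that the other clusters are negligible on the exponential scale. Here the clusters are the trajectories of the particles. Annihilation creates two new difficulties. One is to follow a rough macroscopic profile with a system that cannot hold both types at the same place. The other is to turn the survival of a single particle into a macroscopic event.

Section 2 introduces the model and the cost functional. In Section 3 we prove large deviation bounds for a truncated system and deduce the decay rate of the minority. Section 4 contains explicit bounds and asymptotics for this rate. Some remaining questions are collected in Section 5.

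\section{Preliminaries}

\subsection{Annihilating random walks}

Fix $0<r_A<r_B$ and put $\delta=r_B-r_A$. The system is defined as follows.

\begin{itemize}
\item[(a)] The numbers of $A$ and $B$ particles starting at the sites of $\Z$ are independent Poisson variables with means $r_A$ and $r_B$.
\item[(b)] Independently, each particle receives two uniform labels and a trajectory. The trajectory is a simple symmetric random walk with jump rate $1$, defined for all times.
\item[(c)] Whenever both types are present at a site, as many $A$--$B$ pairs as possible are removed. Particles of each type are removed in the order of their first labels at time $0$, and of their second labels afterwards.
\end{itemize}

\noindent A particle removed at time $T$ is \emph{alive} at times $t<T$, and its \emph{life} is the closed interval $[0,T]$. The \emph{charge} $\xi_t(x)$ is the number of living $A$'s minus the number of living $B$'s at $x$, and $\rho_A(t)=\EE[\xi_t(0)^+]$. This construction is well defined and has the following properties; see Lemmas 1 and 3 and Section 3.1 of Cabezas, Rolla and Sidoravicius (2018).

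\begin{itemize}
\item[(P1)] Adding $A$'s or deleting $B$'s does not shorten the life of any $A$ and does not lengthen the life of any $B$.
\item[(P2)] The resulting increase of the charge evolves as a system of independent simple random walks, started from the added or deleted particles.
\end{itemize}

\noindent For (P2), note that by (P1) each unit of the increase is carried by a particle that is alive in exactly one of the two systems. Jumps of the other particles leave the increase unchanged.

\subsection{The underlying Poisson cluster process}

Regard the starting points as immigrants and the trajectories as clusters. The particles then form a Poisson process, with intensity measure $\mu$, say. For $g>0$ with $g-1$ integrable, the exponential formula reads
\begin{equation}\label{exp}
\EE\Big[\prod_{\text{particles }z}g(z)\Big]=\exp\int(g-1)\,\d\mu
\end{equation}
(see Daley and Vere-Jones (2003)). In particular, the number $n$ of particles in a set of intensity $m$ satisfies
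\begin{equation}\label{chern}
P(n\geq k)\leq(\e m/k)^k,\qquad k>0.
\end{equation}

Let $X$ be an independent walk started at $0$. Let $R_X(t)$ be the sum over $x$ of the conditional probability, given $X$, that a walk from $x$ meets $X$ by time $t$. Then $Z_\nu(t)=\EE[\e^{-\nu R_X(t)}]$ is the probability that $X$ avoids a Poisson system of walks of density $\nu$. By Theorem 1.1 of Drewitz, G\"artner, Ram\'irez and Sun (2012),
\begin{equation}\label{trap}
\lim_{t\to\infty}t^{-1/2}\log Z_\nu(t)=-\nu\sqrt{8/\pi},\qquad\nu>0.
\end{equation}

Let $\mathcal S$ be the event that no living $B$ is at $X(s)$ at any time $s\leq t$. By translation invariance and the Mecke formula, $\rho_A(t)/r_A$ is the probability that an extra $A$ with trajectory $X$ is alive at time $t$. If it is alive, it has not affected the other particles. Hence
\begin{equation}\label{sand}
r_AZ_{r_B}(t)\leq\rho_A(t)\leq r_AP(\mathcal S).
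\end{equation}

\subsection{Charge paths and their cost}

From now on $N=\sqrt t$. Unless stated otherwise, space is divided by $N$ and time by $t$. Define
\[
u^N_s=\frac1N\sum_x\xi_{st}(x)\,\delta_{x/N}.
\]
We write $u^{N,K}_s$ for the same measure in the \emph{truncated system}, which keeps only the particles starting in $[-K,K]$. Let
\[
\Lambda(\theta)=r_A(\e^\theta-1)+r_B(\e^{-\theta}-1),\qquad\Lambda^*(z)=\sup_\theta(\theta z-\Lambda(\theta)).
\]
For a signed measure $u=u^+-u^-$, let $k_\ep(u)$ be the supremum of $\min\{u^+(J),u^-(J)\}$ over open intervals $J$ of length $2\ep$.

A \emph{$K$-path} is a pair $(u,b)$. Here $(u_s)_{s\in[0,1]}$ is a measurable family of signed measures on $\R$ with uniformly bounded total variation, $u_0$ has a density vanishing outside $[-K,K]$, and $b\in L^2(|u_s|(\d x)\d s)$. We require two conditions. First, $\partial_su=\frac12\partial_x^2u-\partial_x(b|u|)$, in the sense that for $\varphi\in C_c^\infty([0,1]\times\R)$
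\begin{equation}\label{weak}
\mathcal L(\varphi):=\la u_1,\varphi_1\ra-\la u_0,\varphi_0\ra-\int_0^1\la u_s,\partial_s\varphi+\tfrac12\partial_x^2\varphi\ra\,\d s=\int_0^1\la|u_s|,b\,\partial_x\varphi\ra\,\d s.
\end{equation}
Second, the two types are segregated:
\begin{equation}\label{seg}
\sup_{0<\ep\leq1}\ep^{-2}\int_0^1k_\ep(u_s)\,\d s<\infty.
\end{equation}
The \emph{cost} of the path is
\[
I_K(u,b)=\int_{-K}^K\Lambda^*(u_0(x))\,\d x+\frac12\int_0^1\la|u_s|,b^2\ra\,\d s.
\]
This is an action of the kind used in macroscopic fluctuation theory (Bertini et al.\ (2015)), with mobility $|u|$. Finally, set
\[
\Gamma(K)=\inf\big\{I_K(u,b):\ u_1^+((-K/2,K/2))>r_B/K\big\}.
\]

\section{Large deviations and the minority density}

\subsection{The decay rate}

Our main result is the following.

\begin{Theorem}\label{main}
For all $0<r_A<r_B$ the limit $\lambda(r_A,r_B)=\lim_{K\to\infty}\Gamma(K)$ exists and is finite, and
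\[
\lim_{t\to\infty}\frac{1}{\sqrt t}\log\rho_A(t)=-\lambda(r_A,r_B).
\]
\end{Theorem}

\noindent Thus keeping one $A$ alive costs as much as keeping a small macroscopic amount of positive charge. Multiplying $u$ by $c>0$ shows that
\begin{equation}\label{hom}
\lambda(cr_A,cr_B)=c\,\lambda(r_A,r_B).
\end{equation}
We begin with the truncated system and return to Theorem \ref{main} afterwards.

\subsection{Large deviations of the truncated system}

\begin{Theorem}\label{trunc}
Let $K>0$, $f\in C_c^\infty(\R)$ and $z\in\R$. Then, with infima taken over $K$-paths,
\begin{align}
\limsup_{N\to\infty}\frac1N\log P(\la u_1^{N,K},f\ra\geq z)&\leq-\inf\{I_K(u,b):\la u_1,f\ra\geq z\},\label{ub}\\
\liminf_{N\to\infty}\frac1N\log P(\la u_1^{N,K},f\ra>z)&\geq-\inf\{I_K(u,b):\la u_1,f\ra>z\}.\label{lb}
\end{align}
\end{Theorem}

\noindent The exponential martingales and the weakly asymmetric change of measure used below go back to Kipnis, Olla and Varadhan (1989). We drop the superscript $K$ in the proofs.

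\medskip
\noindent{\bf Proof of (\ref{ub}).} Suppose that the probability in (\ref{ub}) is at least $\e^{-cN}$ along a sequence $N\to\infty$. We construct a $K$-path with cost at most $c$ and $\la u_1,f\ra\geq z$. Call an event negligible if its probability is $o(\e^{-cN})$.

\smallskip
\noindent{\em Step 1: compactness.} Let $n$ be the number of particles. By (\ref{chern}), $\{n>C_0N\}$ is negligible for large $C_0$. By Donsker's theorem the intensities of the trajectories, divided by $N$, are tight on $D[0,1]$. So (\ref{chern}) gives compact sets $\mathcal K_j$ such that, outside one negligible event, at most $N/j$ trajectories lie outside $\mathcal K_j$ for every $j\geq1$. Consider the measure that puts mass $1/N$ on the triple (type, trajectory, $T\wedge2$) of each particle. Outside a negligible event, it lies in a fixed weakly compact set.

\smallskip
\noindent{\em Step 2: segregation.} Fix $\ep\leq1$. At time $s$ we can form $Nk_\ep(u^N_s)$ disjoint pairs of living $A$'s and $B$'s at distance less than $2\ep$. For large $N$, the two trajectories of a pair meet during $(s,s+\ep^2]$ with probability at least an absolute constant. These events are independent, and a meeting implies that at least one member of the pair has died. If $d_s$ is the number of deaths in $(s,s+\ep^2]$, it follows that
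\[
\EE\big[\exp(pNk_\ep(u^N_s)-d_s)\,\big|\,\text{past up to }s\big]\leq1
\]
for an absolute $p>0$. Multiply over the times $s=\sigma+i\ep^2<1$, and average over $\sigma\in[0,\ep^2)$ using Jensen's inequality. There are at most $n$ deaths in all, so
\[
\EE\Big[\exp\Big(pN\ep^{-2}\int_0^1k_\ep(u^N_s)\,\d s-n\Big)\Big]\leq1.
\]
Hence, for some $C_1$ independent of $\ep$, the event $\{\int_0^1k_\ep(u^N_s)\d s>C_1\ep^2\}$ is negligible.

\smallskip
\noindent{\em Step 3: exponential moments.} For $\psi\in C[-K,K]$ and $\varphi$ as in (\ref{weak}), put
\[
F_{\psi,\varphi}(u)=\la u_0,\psi\ra-\int_{-K}^K\Lambda(\psi)\,\d x+\mathcal L(\varphi)-\frac12\int_0^1\la|u_s|,(\partial_x\varphi)^2\ra\,\d s.
\]
By (\ref{exp}), $\EE\exp(N\la u_0^N,\psi\ra)=\exp(N\int_{-K}^K\Lambda(\psi)+o(N))$. Annihilation does not change $\la u^N_s,\varphi_s\ra$. So, by Taylor's formula, the logarithm of the exponential martingale associated with $N\la u^N_s,\varphi_s\ra$ equals at time $1$ the last two terms of $NF_{\psi,\varphi}(u^N)$, up to $O(n/N)$. Therefore
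\[
\EE\big[\e^{NF_{\psi,\varphi}(u^N)};\,n\leq C_0N\big]\leq\e^{o(N)},
\]
and $\{F_{\psi,\varphi}(u^N)>c'\}$ is negligible for each $c'>c$.

\smallskip
\noindent{\em Step 4: the limit.} Enumerate a countable dense family of pairs $(\psi,\varphi)$. For each $j$ we can choose $N_j\geq j$ and a realization with $\la u^{N_j}_1,f\ra\geq z$ such that the conclusions of Step 1 hold, the bound of Step 2 holds for $\ep=1,\frac12,\ldots,2^{-j}$, and $F_{\psi,\varphi}\leq c+1/j$ for the first $j$ pairs.

Along a subsequence, the measures of Step 1 converge weakly, and $u_0^{N_j}$ and $u_1^{N_j}$ converge vaguely to some $u_0$ and $u_1$. Then $(u^{N_j}_s)^\pm$ converge weakly to measures $a_s^\pm$ for all but countably many $s$. By lower semicontinuity and Fatou's lemma, for dyadic $\ep$,
\[
\int_0^1\sup_{|J|=2\ep}\min\{a^+_s(J),a^-_s(J)\}\,\d s\leq C_1\ep^2.
\]
Covering a bounded set by $O(1/\ep)$ intervals shows that $a_s^+$ and $a_s^-$ are mutually singular for almost every $s$. Put $u_s=a_s^+-a_s^-$ for $0<s<1$. Then (\ref{seg}) holds, $\la u_1,f\ra\geq z$, and $F_{\psi,\varphi}(u)\leq c$ for all $\psi$ and $\varphi$.

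Since $\Lambda^*$ is superlinear, the supremum over $\psi$ shows that $u_0$ has a density and contributes $\int_{-K}^K\Lambda^*(u_0)$. Let $S$ be the supremum over $\varphi$ of the last two terms of $F_{\psi,\varphi}(u)$. The Riesz representation theorem gives $b$ satisfying (\ref{weak}) with $\frac12\int\la|u_s|,b^2\ra\d s\leq S$. Thus $I_K(u,b)\leq c$.\hfill$\square$

\medskip
\noindent{\bf Proof of (\ref{lb}).} Let $(u,b)$ be a $K$-path of finite cost with $\la u_1,f\ra>z$, and let $\iota>0$. It suffices to find laws $\tilde P$ whose relative entropy with respect to $P$ is at most $N(I_K(u,b)+3\iota)$ for large $N$, and such that $\tilde P(\la u^N_1,f\ra>z)\to1$. The entropy inequality then gives (\ref{lb}). Write $m_s=|u_s|$, let $\PP_s$ be the Brownian semigroup, and set $0/0=0$.

\smallskip
\noindent{\em Step 1: smoothing.} Let $G$ be a smooth probability density supported in $(-1,1)$, and let $G_\ep=\ep^{-1}G(\cdot/\ep)$. With convolution in space only, define
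\[
\bar u=u*G_\ep,\qquad\bar m=m*G_\ep,\qquad\bar\jmath=(bm)*G_\ep,\qquad D=\bar m-|\bar u|.
\]
By (\ref{weak}), the primitive $\bar H_s(x)=\int_{-\infty}^x\bar u_s$ satisfies
\begin{equation}\label{Hbar}
\bar H_s=\PP_s\bar H_0-\int_0^s\PP_{s-r}\bar\jmath_r\,\d r
\end{equation}
for $s=1$ and for almost every $s$. We use (\ref{Hbar}) as its definition for the remaining $s$.

The function $D$ is the part of the smoothed mobility that a segregated system cannot supply. We claim that the current it carries is small:
\begin{equation}\label{key}
\lim_{\ep\to0}\int_0^1\|D_s\bar\jmath_s/\bar m_s\|_\infty\,\d s=0.
\end{equation}
Indeed, $D_s=2\min\{u_s^+*G_\ep,u_s^-*G_\ep\}\leq Ck_\ep(u_s)/\ep$. For $Q>0$ put $w_Q(s)=\la m_s,b^2\mathbf 1\{|b|>Q\}\ra$. The Cauchy--Schwarz inequality gives $|\bar\jmath|\leq Q\bar m+(C\bar m\,w_Q/\ep)^{1/2}$. Since $D\leq\bar m$,
\[
\|D_s\bar\jmath_s/\bar m_s\|_\infty\leq\frac{CQ\,k_\ep(u_s)}{\ep}+\frac{C\sqrt{k_\ep(u_s)\,w_Q(s)}}{\ep}.
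\]
By (\ref{seg}) the time integral is at most $C'Q\ep+C'(\int_0^1w_Q)^{1/2}$. Letting $\ep\to0$ and then $Q\to\infty$ proves (\ref{key}).

For $L>0$ let $\bar b=(\bar\jmath/\bar m)\mathbf 1\{|\bar\jmath|\leq L\bar m,\ |x|\leq L\}$. We have $\bar m\bar b^2\leq\bar\jmath^{\,2}/\bar m\leq(b^2m)*G_\ep$. Hence, for fixed $\ep$,
\begin{equation}\label{clip}
\int_0^1\|\bar\jmath_s-\bar m_s\bar b_s\|_\infty\,\d s\leq\int_0^1\Big(\frac{C\la m_s,b^2\ra}{L\ep}+\sup_{|x|>L}|\bar\jmath_s(x)|\Big)\d s\longrightarrow0\quad\text{as }L\to\infty.
\end{equation}
Choose also $v\in C_c^\infty((-K,K))$ with $\|v-u_0\|_1$ small and $\int_{-K}^K\Lambda^*(v)\leq\int_{-K}^K\Lambda^*(u_0)+\iota$. Below, constants may depend on $v$, $\ep$ and $L$, but not on $N$ or on the mesh $\kappa$.

\smallskip
\noindent{\em Step 2: the change of measure.} Under $\tilde P$ the initial Poisson means at $x$ are $r_A\e^{\theta(x)}$ and $r_B\e^{-\theta(x)}$, where $\Lambda'(\theta(x))=v(x)$. This has entropy $N\int_{-K}^K\Lambda^*(v)+o(N)$.

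Divide $\R$ into cells $\Delta_i=[x_i,x_i+\kappa)$, where $x_i=i\kappa$. Let $n_i(s)=|u^N_s|(\Delta_i)$, and set
\[
J_i=\bar b(x_i)\min\{\bar m(x_i),n_i/\kappa\},\qquad\sigma_i=\kappa J_i/n_i.
\]
Then $|\sigma_i|\leq L$, and only finitely many cells have $\sigma_i\neq0$. Under $\tilde P$, a living particle of charge $q=\pm1$ in $\Delta_i$ jumps to the right at rate $\frac{N^2}2(1+q\sigma_i/N)$ and to the left at rate $\frac{N^2}2(1-q\sigma_i/N)$. The entropy of this change is $(1+o(1))\frac N2\tilde\EE\int_0^1\sum_in_i\sigma_i^2\,\d s$. In every configuration,
\[
\sum_in_i\sigma_i^2\leq\kappa\sum_i\bar m(x_i)\bar b(x_i)^2\leq(1+C\kappa)\la m_s,b^2\ra.
\]
So the entropy bound holds for small $\kappa$.

\smallskip
\noindent{\em Step 3: the charge follows the current.} Let $J_s(x)=J_i(s)$ on $\Delta_i$. This random function is bounded by $C$. Define
\[
H_s=\PP_sH_0-\int_0^s\PP_{s-r}J_r\,\d r,\qquad H_0(x)=\int_{-\infty}^xv,\qquad V=\partial_xH.
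\]
The $C^{1/2}$ norm of $(\PP_rJ)'$ is at most $Cr^{-3/4}$ for $r\leq1$. Hence $V_s$ is bounded in $C^{1/2}(\R)$ by a deterministic constant.

Fix $g\in C_c^\infty(\R)$ and apply Dynkin's formula to $r\mapsto\la u^N_r,\PP_{s-r}g\ra$. The martingale term has variance $O(1/N)$, so
\[
\la u^N_s,g\ra=\la v,\PP_sg\ra+\int_0^s\sum_i\sigma_i(r)\int_{\Delta_i}(\PP_{s-r}g)'\,\d|u^N_r|\,\d r+o(1).
\]
Here and below, $o(1)$ denotes a term tending to $0$ in $L^1(\tilde P)$, uniformly in $s$, as $N\to\infty$. The measures $\sigma_i|u^N_r|$ and $J_i\,\d x$ give the same mass to $\Delta_i$. Replacing the first by the second yields
\begin{equation}\label{follow}
\begin{aligned}
|\la u^N_s,g\ra-\la V_s,g\ra|&\leq C\kappa\int_0^1\|(\PP_rg)''\|_1\,\d r+o(1)\\
&\leq C\kappa(\|g\|_1\|g'\|_1)^{1/2}+o(1).
\end{aligned}
\end{equation}
The last step takes the geometric mean of the bounds $C\|g\|_1/r$ and $C\|g'\|_1/\sqrt r$ for $\|(\PP_rg)''\|_1$. Now choose $g$ supported in $\Delta_i$, with $0\leq g\leq1$, $\int g\geq\kappa(1-\kappa)$ and $\|g'\|_1=2$. Since $n_i\geq|\la u^N_s,g\ra|$, we obtain
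\begin{equation}\label{count}
n_i(s)/\kappa\geq|V_s(x_i)|-C\sqrt\kappa-o(1),
\end{equation}
simultaneously for the finitely many cells with $|x_i|\leq L$.

\smallskip
\noindent{\em Step 4: a maximum principle.} Let $W=H-\bar H$. Then $\partial_sW=\frac12\partial_x^2W+\bar\jmath-J$, and $\partial_xW=V-\bar u$ is bounded in $C^{1/2}(\R)$. For $x\in\Delta_i$,
\[
|\bar\jmath(x)-J(x)|\leq|\bar\jmath(x)-\bar\jmath(x_i)|+|\bar\jmath-\bar m\bar b|(x_i)+|\bar b(x_i)|\,(\bar m(x_i)-n_i/\kappa)^+.
\]
If $|x_i|\leq L$, then (\ref{count}) bounds the last factor by $D(x_i)+|\partial_xW(x)|+C\sqrt\kappa+o(1)$. Thus $|\bar\jmath-J|\leq\omega(s)+L|\partial_xW|$, where
\[
\omega(s)=\|D_s\bar\jmath_s/\bar m_s\|_\infty+\|\bar\jmath_s-\bar m_s\bar b_s\|_\infty+C\kappa\la m_s,|b|\ra+C\sqrt\kappa+o(1).
\]
The maximum principle now gives
\begin{equation}\label{maxp}
\|W_1\|_\infty\leq\|W_0\|_\infty+\int_0^1\omega(s)\,\d s.
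\end{equation}
To justify it, note that $W^\gamma=W*G_\gamma$ is bounded, smooth in $x$ and absolutely continuous in $s$. It satisfies $|\partial_sW^\gamma-\frac12\partial_x^2W^\gamma|\leq\omega+C\sqrt\gamma+L|\partial_xW^\gamma|$. Apply the classical comparison to $W^\gamma$ and let $\gamma\to0$. It is essential that $L$ does not multiply the right-hand side of (\ref{maxp}).

We have $\|W_0\|_\infty\leq\|v-\bar u_0\|_1$ and, by (\ref{follow}),
\[
|\la u^N_1-u_1,f\ra|\leq\|f'\|_1\|W_1\|_\infty+|\la\bar u_1-u_1,f\ra|+C\kappa+o(1).
\]
Choose $v$, $\ep$, $L$ and $\kappa$ in this order. By (\ref{key}), (\ref{clip}) and (\ref{maxp}), the right-hand side is at most $\frac12(\la u_1,f\ra-z)+o(1)$. Hence $\tilde P(\la u^N_1,f\ra>z)\to1$.\hfill$\square$

\subsection{From one survivor to many}

The next lemma concerns the full system. Its proof finds a thin tube that few living $B$'s enter, and then deletes those $B$'s. A tube around the survivor need not work, because many $B$'s may die next to it. In that case we start by following one of their killers.

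\begin{Lemma}\label{tube}
For every $\iota>0$ there are $\eta>0$ and a finite set $\mathcal F\subset C_c^\infty(\R)$ of functions with values in $[0,1]$ such that, for large $N$,
\[
\rho_A(N^2)\leq\e^{\iota N}\max_{f\in\mathcal F}P(\la u^N_1,f\ra\geq\eta).
\]
\end{Lemma}

\noindent{\bf Proof.} {\em Step 1: a good event.} We choose, in this order, a large $M$, a small $\tau$ with $1/\tau$ an integer, a small $\vartheta$ and a small $\ep$. Put $a=M\tau^{1/3}$, and assume $3\ep\leq a\leq1$. Let $\mathcal H$ be the set of functions on $[0,1]$ with $|y(s)-y(s')|\leq M|s-s'|^{1/3}$.

A particle is \emph{regular} if its trajectory $z$ satisfies $\|z-\tilde z\|_\infty<\ep$ for some $\tilde z\in\mathcal H$, which we then fix. It is \emph{relevant} if $z$ visits $[-5M,5M]$ by time $1$. Let $\mathcal G$ be the event that the following hold.

\begin{itemize}
\item[(i)] At most $C_0MN$ particles are relevant.
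\item[(ii)] At most $N/M$ relevant particles are irregular.
\item[(iii)] For all $s\in[0,1]$ and $|x|\leq5M$, at most $N/M$ regular particles have $|\tilde z(s)-x|\leq7a$.
\item[(iv)] For all $s\in[0,1]$ and $y\in\mathcal H$ with $|y(0)|\leq7M$, at most $\vartheta N$ regular particles have $|\min_{[0,s]}(\tilde z-y)|\leq3\ep$ or $|\max_{[0,s]}(\tilde z-y)|\leq3\ep$.
\end{itemize}

\noindent We claim that $r_AP(\mathcal G^c)\leq\rho_A(N^2)/2$ for large $N$. By (\ref{trap}) and (\ref{sand}), it is enough to bound each failure probability by $\e^{-C_2N}$ for a large fixed $C_2$. We use (\ref{chern}) each time.

The intensity in (i) is at most $CMN$. Brownian motion lies outside $\mathcal H$ with probability at most $\e^{-cM^2}$. So, by Donsker's theorem and the Cauchy--Schwarz inequality, the intensity in (ii) is at most $CMN\e^{-cM^2/2}$ for large $N$. This settles (i) and (ii) for suitable $C_0$ and all large $M$.

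For (iii) and (iv), compactness reduces the claim to finitely many $(s,x)$ or $(s,y)$, independent of $N$. In the reduction $\tilde z$ is replaced by $z$, $7a$ by $10a$, and $3\ep$ by $7\ep$. The intensity in (iii) is then at most $CaN$, which suffices for small $\tau$. In (iv), once the increments of $z$ are given, each condition confines the starting point to an interval of length $14\ep$. So the intensity is at most $C\ep N$, which suffices for small $\ep$. This proves the claim. We take $\vartheta$ so small that
\begin{equation}\label{theta}
(1+1/\tau)\vartheta\leq1/M,\qquad C_0M^2\vartheta\leq1/M.
\end{equation}

\smallskip
\noindent{\em Step 2: a separating curve.} Work on $\mathcal S\cap\mathcal G$, and intersect all lives with $[0,1]$. Jumps are to nearest neighbours and are never simultaneous. So each $B$ with $T>0$ stays weakly on one side of $X$ throughout its life; call it left or right accordingly. Define
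\[
Y(s)=\min\Big\{2M,\ \inf\big(\tilde z(s')+M|s-s'|^{1/3}\big)\Big\},
\]
where the infimum is over the regular right $B$'s and the times $s'$ in their lives. Then $Y\in\mathcal H$ and $|Y|\leq2M$. Each regular right $B$ has $\tilde z\geq Y$ during its life. Each regular left $B$ has $\tilde z\leq Y+2\ep$ during its life, as is seen by comparing it with a right $B$ at time $s\wedge s'$.

Say that a regular $B$ with $T>0$ \emph{approaches} a curve $y$ at time $s$ if $s$ belongs to its life and $|\tilde z(s)-y(s)|\leq3\ep$. Suppose that it approaches $Y$ at time $s$, and let $s'$ be the first multiple of $\tau$ with $s'\geq s$. If $s'\leq T$, the particle is counted in (iv) for $(s',Y)$. By (\ref{theta}) there are at most $N/M$ such particles in all. Otherwise it belongs to
\[
\mathcal A=\{\text{regular $B$'s with $0<T<1$ and $|\tilde z(T)-Y(T)|\leq3a$}\}.
\]
If $|\mathcal A|\leq3N/M$, put $y^*=Y$. At most $4N/M$ particles approach this curve.

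\smallskip
\noindent{\em Step 3: following a killer.} Suppose that $|\mathcal A|>3N/M$. Let $\mathcal A'$ consist of the last $\lceil2N/M\rceil$ members of $\mathcal A$ to die. The $A$'s that annihilate them are distinct and relevant. By (ii), at least $N/M$ of these killers are regular.

Call a pair consisting of an $A$ and a $B$ \emph{close} if both are regular and relevant, both have $T>0$, and their curves $\tilde z$ come within $3\ep$ during their common life $[0,s]$. Their trajectories do not cross on $[0,s]$. So the minimum or the maximum over $[0,s]$ of the difference of their curves has absolute value at most $3\ep$. Assign the pair to a member whose life ends at $s$. By (iv), each particle is assigned at most $\vartheta N$ pairs, and by (i) there are at most $C_0M\vartheta N^2$ close pairs. By (\ref{theta}), some regular killer belongs to at most $N/M$ of them.

Let $\tilde z_*$ be the curve of this killer and $\sigma$ its death time, so that $|\tilde z_*(\sigma)-Y(\sigma)|\leq4a$. Put $y^*=Y$ on $[\sigma,1]$, and
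\[
y^*(s)=\tilde z_*(s)+(Y(\sigma)-\tilde z_*(\sigma))\big(1-(\sigma-s)/\tau\big)^+,\qquad s\leq\sigma.
\]
We count the $B$'s that approach $y^*$. At most $N/M$ do so before time $\sigma-\tau$, by the choice of the killer. Those that do so during $[\sigma-\tau,\sigma]$ satisfy $|\tilde z(\sigma)-Y(\sigma)|\leq7a$, so there are at most $N/M$ of them by (iii). A particle that does so after $\sigma$ is either among the $N/M$ counted in Step 2, or lies in $\mathcal A$ and dies after $\sigma$. In the latter case it lies in $\mathcal A'$. The total is at most $6N/M$.

In both cases $|y^*|\leq4M$, and $y^*$ is $\frac13$-H\"older with constant $6M$. Let $\mathcal Y$ be a finite $\ep$-net of the compact set of such curves. For $y\in\mathcal Y$, let $n_y$ be the number of $B$'s that come within $\ep$ of $y$ during their lives. All of them are relevant. Include the irregular $B$'s by (ii) and those with $T=0$ by (iii). We have then shown that
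\begin{equation}\label{few}
\mathcal S\cap\mathcal G\subset\bigcup_{y\in\mathcal Y}\{n_y\leq8N/M\}.
\end{equation}

\smallskip
\noindent{\em Step 4: emptying and filling the tube.} Fix $y\in\mathcal Y$. Delete each relevant $B$ independently with probability $M^{-2}$. The law of the thinned Poisson process has density at most $\e^{C_0N/M}$ with respect to $P$. If all the $B$'s counted in $n_y$ are deleted, then (P1) shows that $n_y=0$ in the thinned system. Hence
\begin{equation}\label{thin}
P(n_y=0)\geq\e^{-C_0N/M}M^{-16N/M}P(n_y\leq8N/M).
\end{equation}

Consider the $A$'s whose trajectories stay at distance less than $\ep/2$ from $y$ on $[0,1]$. By Donsker's theorem and the support theorem, their intensity is at least $2\eta N$ for large $N$, with $\eta>0$ depending only on $\mathcal Y$ and $\ep$. The event $\{n_y=0\}$ holds with these particles if and only if it holds without them, because in either case they meet no $B$ during its life. It is therefore independent of them, and on this event they all survive.

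Let $f_y$ be smooth with values in $[0,1]$, equal to $1$ within $\ep/2$ of $y(1)$ and to $0$ beyond distance $\ep$. Then
\[
P(\la u^N_1,f_y\ra\geq\eta)\geq\tfrac12P(n_y=0)
\]
for large $N$. Combine this with (\ref{sand}), Step 1, (\ref{few}) and (\ref{thin}). The lemma follows once $M$ is so large that $(C_0+16\log M)/M<\iota$.\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} We first compare the full and the truncated systems. Introduce a third system, with all the $A$'s but only the $B$'s starting in $[-K,K]$. By (P2), its charge exceeds that of each of the other two by a Poisson system of walks started outside $[-K,K]$. For large $N$, the mean number of walks of either system in $[-K/2,K/2]$ at time $1$ is at most $3r_BKN\e^{-K^2/8}$. So (\ref{chern}) gives $c>0$ such that, for all large $K$ and then all large $N$,
\begin{equation}\label{leak}
P\big(|\la u^N_1-u^{N,K}_1,f\ra|\geq r_B/(2K)\big)\leq\e^{-cKN}
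\end{equation}
whenever $0\leq f\leq1$ is supported in $(-K/2,K/2)$.

Let $\lambda^-$ and $\lambda^+$ be the lower and upper limits of $-N^{-1}\log\rho_A(N^2)$. They are finite by (\ref{trap}) and (\ref{sand}). Fix $\iota>0$ and take $\eta$ and $\mathcal F$ from Lemma \ref{tube}. Let $K$ be so large that $\eta\geq2r_B/K$ and every $f\in\mathcal F$ is supported in $(-K/2,K/2)$. Then (\ref{leak}), and (\ref{ub}) with $z=3r_B/(2K)$, give
\[
\lambda^-\geq\min\{\Gamma(K),cK\}-\iota.
\]
Consequently $\limsup_K\Gamma(K)\leq\lambda^-$. In particular, $\Gamma(K)<cK$ for large $K$.

For such $K$, take a $K$-path with $I_K(u,b)<cK$ and $u_1^+((-K/2,K/2))>r_B/K$. There is a smooth $f$ with values in $[0,1]$, supported in this interval, such that $\la u_1,f\ra>r_B/K$. By (\ref{lb}) and (\ref{leak}),
\[
(KN+1)\rho_A(N^2)\geq P(\la u^N_1,f\ra>0)\geq\e^{-N(I_K(u,b)+o(1))}.
\]
Hence $\lambda^+\leq\Gamma(K)$ for all large $K$, and the theorem follows.\hfill$\square$

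\section{Bounds and asymptotics for the decay rate}

Let $q=\sqrt{r_A/r_B}$, and let $w(x)$ be the probability that Brownian motion from $x$ avoids $0$ up to time $1$. Put $w_q=\max\{w,q\}$.

\begin{Theorem}\label{bounds}
For all $0<r_A<r_B$,
\begin{equation}\label{chain}
\sqrt{\frac8\pi}\,(\sqrt{r_B}-\sqrt{r_A})^2\leq\lambda(r_A,r_B)\leq\int_\R(1-w_q)\Big(r_B-\frac{r_A}{w_q}\Big)\d x<\sqrt{\frac8\pi}\,(r_B-r_A).
\end{equation}
Moreover, with $\phi=(r_B-r_A)^2/r_B$,
\begin{equation}\label{asym}
\lim_{r_A/r_B\to0}\frac{\lambda(r_A,r_B)}{\phi}=\sqrt{\frac8\pi},\qquad\lim_{r_A/r_B\to1}\frac{\lambda(r_A,r_B)}{\phi}=\frac{\sqrt\pi}{2}.
\end{equation}
\end{Theorem}

\noindent The strict inequality in (\ref{chain}) says that the minority always decays more slowly than the trapping conjecture predicts. The lower bounds on $\lambda$ come from the next lemma, in which $x$ denotes an unscaled site.

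\begin{Lemma}\label{ghost}
Let $0\leq s_0<1$. Given $X$, let $h(x)$ be the probability that a walk from $x$ meets $X$ during $[s_0,1]$. For $\theta>0$ put $\alpha=1-\e^{-\theta}$ and $\beta=\e^\theta-1$. Then
\begin{equation}\label{prod}
P(\mathcal S\mid X,\xi_0)\leq\prod_x(1+\beta h(x))^{\xi_0(x)^+}(1-\alpha h(x))^{\xi_0(x)^-}.
\end{equation}
\end{Lemma}

\noindent{\bf Proof.} By (P1) we may keep only finitely many $B$'s. Only finitely many $A$'s meet their trajectories, so by a passage to the limit it suffices to treat finite systems.

Let $\chi$ indicate that a trajectory meets $X$ during $[s_0,1]$. At time $s$, give each living $A$ the weight $\EE[\e^{\theta\chi}\mid\text{past},X]$ and each living $B$ the weight $\EE[\e^{-\theta\chi}\mid\text{past},X]$. Take the product of the weights, and set it to zero once a living $B$ has met $X$.

Before that time, consider a pair that annihilates. Let $h'$ be the probability of meeting $X$ during $[s\vee s_0,1]$ from the place and time $s$ of the annihilation. The pair has weight at least
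\[
(1+\beta h')(1-\alpha h')=1+\alpha\beta h'(1-h')\geq1.
\]
Removing it cannot increase the product, which is therefore a supermartingale. On $\mathcal S$ its final value is at least $1$.\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{bounds}.} {\em The first inequality.} Take $s_0=0$. The right-hand side of (\ref{prod}) can only increase if we restore the pairs removed at time $0$. By (\ref{exp}), its conditional mean given $X$ is then $\exp((\beta r_A-\alpha r_B)R_X(t))$. For $\e^\theta=1/q$ we have $\alpha r_B-\beta r_A=(\sqrt{r_B}-\sqrt{r_A})^2$. Now use (\ref{trap}) and (\ref{sand}).

\smallskip
\noindent{\em The other two inequalities.} Let $v=r_Bw_q-r_A/w_q\geq0$. It vanishes where $w\leq q$, and a direct computation gives
\[
\Lambda^*(-v)-v\log w=(1-w_q)(r_B-r_A/w_q).
\]
Fix $\ep>0$. Start negative charge with density $v(|x|-2\ep)$ on $2\ep<|x|\leq K$. Let it evolve as Brownian motion conditioned to avoid $[-2\ep,2\ep]$ up to time $1$. The dynamic cost per unit mass is the relative entropy of the conditioned law, namely $-\log w(|x|-2\ep)$.

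On $(-\ep,\ep)$ hold a stationary positive charge of mass $\eta=2r_B/K$, with density $\eta\ep^{-1}\cos^2(\pi x/2\ep)$. Its dynamic cost is $\eta\pi^2/(8\ep^2)$. The two charges stay a positive distance apart, so (\ref{seg}) holds. Letting $K\to\infty$ bounds $\lambda$ by the integral in (\ref{chain}) plus $4\ep\Lambda^*(0)$, and $\ep$ is arbitrary.

The integrand in (\ref{chain}) is strictly smaller than $\delta(1-w)$, and $\int(1-w)=\sqrt{8/\pi}$. This completes (\ref{chain}), which also gives the first limit in (\ref{asym}).

\smallskip
\noindent{\em The second limit: upper bound.} Put $\gamma=\delta/r_B$ and fix $\iota\in(0,1)$. By (\ref{hom}) we may take $r_B=1$. Let $p$ be the standard normal density, so that $\int p^2=1/(2\sqrt\pi)$. Take
\[
u_0=\big(-\gamma+2\sqrt\pi(1+\iota)\gamma p\big)\mathbf 1_{[-K,K]},\qquad u_s=\PP_su_0,\qquad b=0.
\]
Then $k_\ep(u_s)\leq4\ep^2\|u_s'\|_\infty\leq C\ep^2/\sqrt s$, so (\ref{seg}) holds. As $K\to\infty$, the functions $u_1$ are uniformly Lipschitz and $u_1(0)\to\iota\gamma>0$. The path therefore meets the constraint in $\Gamma(K)$ for large $K$. As $\gamma\to0$, we have $\Lambda^*(-\gamma+y)=(1+o(1))y^2/4$ uniformly for $|y|\leq C\gamma$. So the cost is at most $(1+o(1))(1+\iota)^2\gamma^2\sqrt\pi/2$.

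\smallskip
\noindent{\em The second limit: lower bound.} By (\ref{hom}) we may instead take $r_B=\gamma^{-2}$, so that $\delta=1/\gamma$ and $\phi=1$. Fix $s_0\in(0,1)$; constants may depend on $s_0$ and $\iota$. Let $R=\sum_xh(x)$. This is the expected range, in unscaled units, of the difference between a walk and $X$ over $[s_0,1]$. By symmetry it is at least the mean absolute displacement of the walk over that interval. Hence $R\geq cN$ for every $X$.

The function $h$ is the convolution of the transition kernel at time $s_0$ with a nonnegative function of sum $R$. By Young's inequality and the local limit theorem, for large $N$,
\[
\sum_xh(x)^2\leq\frac{(1+\iota)R^2}{2\sqrt{\pi s_0}\,N}.
\]
Choose $\theta$ so that $R\sinh\theta=\gamma\sqrt{\pi s_0}\,N$. Then $\theta\leq C\gamma$. The factor at $x$ in (\ref{prod}) is at most
\[
\exp\big(h(x)\,\xi_0(x)\sinh\theta+h(x)\,|\xi_0(x)|(\cosh\theta-1)\big).
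\]
The variable $\zeta=\xi_0(x)+\delta$ satisfies $\log\EE[\e^{y\zeta}]\leq2r_B(\cosh y-1)$. In particular, $\log\EE[\e^{y|\zeta|}]\leq Cy/\gamma$ for $0\leq y\leq\gamma$. Apply H\"older's inequality with exponents $1+\iota$ and $1+1/\iota$. For small $\gamma$, the logarithm of the mean of the factor at $x$ is at most
\[
-\frac{h(x)\sinh\theta}{\gamma}+(1+2\iota)\frac{h(x)^2\sinh^2\theta}{\gamma^2}+\frac{Ch(x)\theta^2}{\gamma}.
\]
The sites are independent. Summing over $x$ and using (\ref{sand}), we get
\[
\lambda\geq\sqrt{\pi s_0}\,\Big(1-\tfrac12(1+\iota)(1+2\iota)\Big)-C\gamma.
\]
Let $\gamma\to0$, and then $\iota\to0$ and $s_0\to1$.\hfill$\square$

\section{Extensions and open problems}

We have treated the one-dimensional model of Bramson and Lebowitz, in which both types jump at the same rate. Equality of the rates is used in (P2), in Lemma \ref{ghost}, and in the linearity of the diffusion term, which makes (\ref{Hbar}) exact. The restriction to the line enters through the order of the trajectories and through the primitive of the charge.

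We do not have a closed form for $\lambda(r_A,r_B)$ between the two regimes of (\ref{asym}). The strategies of Section 4 suggest that the optimal profile has a single region of $A$'s, bounded by two moving fronts. A proof of this would reduce the variational problem to a free boundary problem, and would be a first step towards describing the system around a surviving particle.

\section*{References}

\begingroup
\parindent0pt
\parskip0.25cm

Bertini, L., De Sole, A., Gabrielli, D., Jona-Lasinio, G. and Landim, C. (2015), Macroscopic fluctuation theory, {\em Rev. Mod. Phys.} {\bf 87}, 593--636.

Bordenave, C. and Torrisi, G.L. (2007), Large deviations of Poisson cluster processes, {\em Stoch. Models} {\bf 23}, 593--625.

Bramson, M. and Lebowitz, J.L. (1988), Asymptotic behavior of densities in diffusion-dominated annihilation reactions, {\em Phys. Rev. Lett.} {\bf 61}, 2397--2400.

Bramson, M. and Lebowitz, J.L. (1991), Asymptotic behavior of densities for two-particle annihilating random walks, {\em J. Stat. Phys.} {\bf 62}, 297--372.

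Bray, A.J. and Blythe, R.A. (2002), Exact asymptotics for one-dimensional diffusion with mobile traps, {\em Phys. Rev. Lett.} {\bf 89}, 150601.

Cabezas, M., Rolla, L.T. and Sidoravicius, V. (2018), Recurrence and density decay for diffusion-limited annihilating systems, {\em Probab. Theory Related Fields} {\bf 170}, 587--615.

Daley, D.J. and Vere-Jones, D. (2003), {\em An Introduction to the Theory of Point Processes}, Vol.~I, 2nd edition, Springer, New York.

Drewitz, A., G\"artner, J., Ram\'irez, A.F. and Sun, R. (2012), Survival probability of a random walk among a Poisson system of moving traps. In {\em Probability in Complex Physical Systems}, Springer, 119--158; arXiv:1010.3958.

Kipnis, C., Olla, S. and Varadhan, S.R.S. (1989), Hydrodynamics and large deviation for simple exclusion processes, {\em Comm. Pure Appl. Math.} {\bf 42}, 115--137.

Ovchinnikov, A.A. and Zeldovich, Ya.B. (1978), Role of density fluctuations in bimolecular reaction kinetics, {\em Chem. Phys.} {\bf 28}, 215--218.

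Toussaint, D. and Wilczek, F. (1983), Particle--antiparticle annihilation in diffusive motion, {\em J. Chem. Phys.} {\bf 78}, 2642--2647.

\endgroup
\end{document}
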